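# The Dispersion Relation of Elliptic Strings on ℝ×S² as an Everywhere Convergent Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dispersion relation of the rigidly rotating elliptic strings on ℝ×S² throughout their moduli space. Explicit forms of this relation were previously available as an expansion around the infinite size limit, or on a countable set of curves that excludes the GKP strings. We prove that the series of exponential corrections to the giant magnon energy converges absolutely for every positive angular momentum and every angular opening, and we give a finite formula for its general term. Its sum is the exact energy of the spiky string, however short the string is. With alternating signs, it gives the energy of the string with an oscillating sine-Gordon counterpart. The proof places the two strings in a single holomorphic disc of complex solutions with the same real charges. The same series generates the dispersion relation of the two remaining classes of elliptic strings in parametric form.

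**Keywords:** Classical Strings, Giant Magnons, Finite Size Corrections, Pohlmeyer Reduction

## 1 Introduction

In the AdS/CFT correspondence [1], the energy of a classical string, as a function of its other charges, predicts an operator dimension at strong coupling. Several basic examples live on ℝ×S². They include the GKP string [2], the giant magnon [3], its finite size versions [4, 5] and the single spike [6]. Pohlmeyer reduction [7] maps them to elliptic solutions of the sine-Gordon equation or to limits of these. Their charges are elliptic integrals that depend on two moduli. The difficulty lies in eliminating the moduli.

The usual approach is an expansion at large angular momentum $\mathcal J$ and fixed angular opening $p$,

$$
\mathcal E=\mathcal J+\sin\frac p2+\sum_{n=1}^\infty(\pm1)^n\,\varepsilon_n(\mathcal J,p)\,e^{-n\mathcal L},\qquad \mathcal L=2+\frac{2\mathcal J}{\sin(p/2)},\tag{1.1}
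$$

where the $\varepsilon_n$ are polynomials in $\mathcal J$. The two signs refer to rotating and oscillating sine-Gordon counterparts. Arutyunov, Frolov and Zamaklar [4] found $\varepsilon_1$ and $\varepsilon_2$. Klose and McLoughlin [8] found the top coefficient of $\varepsilon_n$ for $n\le6$. Floratos, Georgiou and Linardopoulos [9] applied Lagrange inversion to the GKP string. Floratos and Linardopoulos [10] then obtained the three top coefficients of every $\varepsilon_n$ in terms of the Lambert function, and the remaining ones were posed as a problem in [11]. An appendix of [10] discusses convergence, but we know of no proof that (1.1) holds down to short strings.

Katsinis, Mitsoulas and Pastras [12] took a different route. They constructed the elliptic strings by inverting Pohlmeyer reduction, and obtained the dispersion relation in closed form whenever one modulus is a rational multiple of a period. This holds at any size, but only on countably many curves in the moduli space. Their union is dense and has measure zero. Each curve requires its own algebraic function, and the method fails for the GKP strings.

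In this work we show that (1.1) converges absolutely to the exact energy for **all** $\mathcal J>0$ and $0<p\le\pi$, with either sign. These values exhaust both classes of rigidly rotating strings, GKP strings included. We also give a formula for every $\varepsilon_n$.

The idea is to replace the sign in (1.1) by a complex number $t$ and to show that no singularity occurs for $|t|\le1$. This requires control of a trajectory of a quadratic differential, a classical subject [13]. The flat geometry of the relevant family of differentials is studied in [14]. No result of these two works is needed below.

Section 2 recalls the charges and introduces $t$. Section 3 extends them to complex moduli and establishes the necessary estimates. Section 4 derives the convergence of (1.1) and its coefficients. Section 5 treats the GKP limit and the strings with translationally invariant counterparts, and section 6 contains a discussion. The identities for elliptic functions that we use can be found in [15].

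## 2 The Charges of the Elliptic Strings

### 2.1 A Trigonometric Parametrization

We start from the description given in [12]. Let $\mu$ be the sine-Gordon mass and $E>-\mu^2$ the integration constant of the sine-Gordon solution. The Weierstrass function $\wp$ has half-periods $\omega_1$ (real) and $\omega_2$ (imaginary), and roots

$$
x_1=\frac E3,\qquad x_{2}=-\frac E6+\frac{\mu^2}2,\qquad x_{3}=-\frac E6-\frac{\mu^2}2 .
$$

The counterpart is rotating for $E>\mu^2$ and oscillating for $E<\mu^2$. The second modulus is $a=-iu$, with $0<u\le|\omega_2|$.

Energy and angular momentum are measured in units of $2TR$ and $2TR^2$, where $T$ is the tension and $R$ the radius of the sphere. A segment corresponding to one period $2\omega_1$ carries

$$
\mathcal E_{0/1}=\frac{\mu^2\omega_1}{\sqrt{x_{3/2}-\wp(a)}},\qquad
\mathcal J_{0/1}=\pm\frac{\zeta(\omega_1)+x_{2/3}\,\omega_1}{\sqrt{x_1-\wp(a)}},\tag{2.1}
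$$

$$
\delta\varphi_{0/1}=\mp2i\left[a\,\zeta(\omega_1)+\omega_1\zeta(\omega_{x_{3/2}})-\omega_1\zeta(a+\omega_{x_{3/2}})\right],\tag{2.2}
$$

where $\wp(\omega_{x_i})=x_i$. The index 1 denotes rigidly rotating strings, whose counterparts are static. The index 0 denotes strings with translationally invariant counterparts. We write $\mathcal E,\mathcal J,p$ for $\mathcal E_1,\mathcal J_1,\delta\varphi_1$. Closed strings are obtained by joining identical segments.

Define positive numbers $A,B,N$ and an angle $\chi\in(0,\pi/2]$ by

$$
A=\mu\omega_1,\quad B=\omega_1\sqrt{x_1-x_3},\quad N^2=-\omega_1\left(\zeta(\omega_1)+x_3\omega_1\right),\quad \sin^2\chi=\frac{\mu^2}{x_2-\wp(a)} .
$$

Since $N^2=\omega_1\int_0^{\omega_1}(\wp(\xi+\omega_2)-x_3)\,d\xi$, we have $0<N<\min(A,B)$. Let $\rho^2=A^2\cos^2\chi+B^2\sin^2\chi$. The Weierstrass equation gives $du=\omega_1d\chi/\rho$, and the half-period addition formula gives $\omega_1^2(\wp(a+\omega_{x_2})-x_3)=\rho^2$. Differentiating (2.2) with respect to $u$, we find $dp/2=(\rho-N^2/\rho)\,d\chi$.

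We now set

$$
w_1=\frac{A^2}{N^2},\qquad w_2=\frac{B^2}{N^2},\qquad w(\chi)=w_1\cos^2\chi+w_2\sin^2\chi,
$$

$$
f(w)=\frac{w-1}{\sqrt w},\qquad \Omega(\chi)=N\int_0^\chi f(w(\chi'))\,d\chi' .
$$

The charges become

$$
\frac p2=\Omega(\chi),\qquad \mathcal J=\frac{N\sin\chi}{\sqrt{w(\chi)}},\qquad \mathcal E=N\sqrt{w_1}\,\sin\chi .\tag{2.3}
$$

At $a=-\omega_2$, the Legendre relation gives $p=\pi$. Therefore

$$
\Omega(\pi/2)=\pi/2 ,\tag{2.4}
$$

and every rigidly rotating string has $\mathcal J>0$ and $0<p\le\pi$.

### 2.2 The Expansion Parameter

Equation (2.4) determines $N$ from $w_1$ and $w_2$. A physical string obeys one further relation. Let $\mathbb K(x)$ and $\mathbb E(x)$ be the complete elliptic integrals with parameter $x$, and let $q(x)=e^{-\pi\mathbb K(1-x)/\mathbb K(x)}$ be the nome. On $\mathbb C\setminus[1,\infty)$, the function $\mathbb K$ has no zeros, and $q=x/16+\cdots$ is holomorphic and vanishes only at the origin. Define

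$$
x=1-\frac{w_1}{w_2},\qquad B=N\sqrt{w_2},\qquad t=q(x)\,e^{\pi B/\mathbb K(x)} .\tag{2.5}
$$

For a physical string, $x=(E-\mu^2)/(E+\mu^2)$. There are two cases.

1. For a rotating counterpart, $0<x<1$ and $B=\mathbb K(1-x)$. Hence $t=1$.
2. For an oscillating counterpart, $x<0$ and $A=\mathbb K(1-\tilde x)$, where $\tilde x=x/(x-1)$. Since $q(x)=-q(\tilde x)$ and $\mathbb K(x)=\mathbb K(\tilde x)B/A$, we get $t=-1$.

## 3 Complex Moduli

### 3.1 Definitions and Basic Identities

Roots and arguments take their principal values unless stated otherwise. Let $\mathcal P$ be the set of pairs $(w_1,w_2)\in\mathbb C^2$ for which the segment $I=[w_1,w_2]$ avoids $(-\infty,1]$. It is open, and shrinking $I$ to a point shows that it is connected.

Write $\alpha(w)=\arg(w-1)$ and $\alpha_i=\alpha(w_i)$. The angle $\arg w$ lies between $0$ and $\alpha(w)$, so

$$
\arg f(w)=\alpha(w)-\tfrac12\arg w\quad\text{lies between }\tfrac12\alpha(w)\text{ and }\alpha(w).\tag{3.1}
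$$

Both $\alpha(w)$ and $\arg w$ are monotonic along $I$, and $|\alpha_1-\alpha_2|<\pi$. Thus $f(I)$ lies in a sector of opening less than $\pi$. It follows that (2.4) defines $N$ as a holomorphic function on $\mathcal P$, with

$$
\nu:=\arg N=-\arg f(w')\quad\text{for some }w'\in I.\tag{3.2}
$$

Consequently $t$ is holomorphic on $\mathcal P$. It vanishes exactly on the diagonal $w_1=w_2$, and does so to first order.

Suppose that $w_1\ne w_2$. On the simply connected set where $w(\chi)\notin(-\infty,0]$, the function $\Omega$ is odd and obeys $\Omega(\chi+\pi)=\Omega(\chi)+\pi$. So $\operatorname{Im}\Omega$ is a function of $w$ up to a sign. We denote its zero set in the $w$ plane by $Z$. It contains $w_1$ and $w_2$.

Away from $I$, we fix the sign by choosing $\operatorname{Im}\chi>0$. This gives the harmonic function

$$
U(w)=\operatorname{Im}\Omega=\operatorname{Re}\int_{w_1}^{w}\frac{Nf(v)\,dv}{2\sqrt{(v-w_1)(v-w_2)}},\tag{3.3}
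$$

where the root is cut along $I$ and behaves as $v$ at infinity. Its values at $0$ and $1$ are

$$
U(0)=-\tfrac12\ln|t|,\qquad U(1)=U(0)+\operatorname{Re}z,\qquad z=\int_0^1\frac{N(1-s)\,ds}{2\sqrt s\sqrt{w_1-s}\sqrt{w_2-s}} .\tag{3.4}
$$

Only the first equality needs an argument. Let $w(\chi_*)=0$ with $\operatorname{Im}\chi_*>0$, and put $D=N/\sqrt{w_2}$. Equation (2.4) reads $B\,\mathbb E(x)-D\,\mathbb K(x)=\pi/2$. For real $1<w_1<w_2$, this equation and the Legendre relation give

$$
-i\Omega(\chi_*)=(B-D)\,\mathbb K(1-x)-B\,\mathbb E(1-x)=\frac\pi2\,\frac{\mathbb K(1-x)-B}{\mathbb K(x)} ,
$$

where $\chi_*$ is taken on the imaginary axis. Hence $t=e^{2i\Omega(\chi_*)}$, and analytic continuation extends this to all off-diagonal points of $\mathcal P$.

Along a ray $w=1+se^{i\theta}$, equation (3.3) shows that $dU/ds$ is a positive multiple of $-\cos\psi$, where

$$
\psi=\nu+2\theta-\tfrac12\left(\arg w+\vartheta_1+\vartheta_2\right).\tag{3.5}
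$$

Here $\vartheta_i$ is the continuous determination of $\arg(w_i-w)$ that starts at $\alpha_i$. If the ray crosses $I$, the statement applies to the continuation of $U$, which is $-U$.

Finally, let $\beta=\nu-\frac12(\alpha_1+\alpha_2)$ and define the open set

$$
\mathcal D=\left\{(w_1,w_2)\in\mathcal P:\ |\beta|<\tfrac\pi2,\ \ |t|<|e^{2z}|\right\}.\tag{3.6}
$$

Off the diagonal, the last condition means $U(1)>0$. All physical strings lie in $\mathcal D$, since they have $\beta=0$, $z>0$ and $|t|=1$.

In order to include boundary points, we call an off-diagonal point of $\mathcal P$ *admissible* if

$$
|\beta|\le\pi/2,\qquad U(1)\ge0,\qquad |t|\le1 .
$$

To such a point we attach the wedge

$$
W=\{w\neq1:\ \theta_-<\alpha(w)<\theta_+\},\qquad \theta_\pm=\frac{\pm\pi-2\beta}{3}.\tag{3.7}
$$

It is convex, its opening is $2\pi/3$, and $\theta_-\le0\le\theta_+$.

### 3.2 Bounds on the Angles

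Fix an admissible point. The quantities $N,U,z,\beta$ are symmetric in $w_1,w_2$, so while studying them we may assume $\alpha_1\ge\alpha_2$. The reflection $(w_1,w_2)\to(\bar w_2,\bar w_1)$ preserves this ordering and admissibility, and reverses all angles. Every inequality below therefore has a mirror image.

Put $\kappa=\max(0,\arg w_1,\arg w_2)$. Equations (3.1) and (3.2) give

$$
\nu\le\max\left(-\alpha_2,-\tfrac12\alpha_2\right),\qquad \nu\le-\alpha_2+\tfrac12\kappa .\tag{3.8}
$$

Suppose first that $\alpha_1\ge0$ and $\alpha_1>\alpha_2$. On the segment from $1$ to $w_1$ we have $\theta=\vartheta_1=\alpha_1$, $\ \alpha_1-\pi<\vartheta_2<\alpha_2$ and $0\le\arg w\le\arg w_1$. Hence

$$
\nu+\tfrac12(3\alpha_1-\alpha_2-\arg w_1)<\psi<\nu+\alpha_1+\tfrac\pi2<\tfrac{3\pi}2 ,
$$

where the last step uses (3.8). If the leftmost expression were at least $\pi/2$, then $U$ would increase strictly from $U(1)\ge0$ to $U(w_1)=0$. This is impossible, so

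$$
2\nu+3\alpha_1-\alpha_2-\arg w_1<\pi\qquad\text{whenever }\alpha_1\ge0 .\tag{3.9}
$$

The case $\alpha_1=\alpha_2$ follows directly from (3.8). Inequality (3.9) has three consequences.

*The segment lies in the wedge.* If $\alpha_1\geq 0$, inserting $\arg w_1\le\alpha_1$ in (3.9) gives $\alpha_1<\theta_+$. This is trivially true for $\alpha_1<0$. Together with the mirror inequality, it shows that $I\subset W$.

*The integrand of $z$ has positive real part.* Its argument is $\nu-\frac12\sum_i\arg(w_i-s)$, and $\arg(w_i-s)$ lies between $0$ and $\alpha_i$.

- If $\alpha_2\ge0$, this argument lies in $(\beta,0]$, unless $\alpha_1=\alpha_2=0$, in which case it vanishes. The case $\alpha_1\le0$ is the mirror image.
- If $\alpha_1>0>\alpha_2$, it is at most $\nu-\alpha_2/2$, which is less than $\pi/2$ by (3.9). By reflection it exceeds $-\pi/2$.

Since $U(0)\ge0$, we conclude that

$$
U(1)\ge\operatorname{Re}z>0 .\tag{3.10}
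$$

*The edge of the wedge is controlled by $\nu$.* For $\alpha_1\ge0$, inequalities (3.8) and (3.9) give

$$
12\nu+9\theta_+=3\pi+(2\nu+3\alpha_1-\alpha_2)+4(\nu+\alpha_2)<4\pi+3\kappa .
$$

Adding $3\theta_+\le2\pi$, we obtain

$$
\nu+\theta_+<\frac\pi2+\frac\kappa4 .\tag{3.11}
$$

This also holds for $\alpha_1<0$, because then $3(\nu+\theta_+)=\pi+\nu+\alpha_1+\alpha_2<\pi$. As $\kappa\le\theta_+$, inequality (3.11) and its mirror image imply $|\nu|<\pi/2$.

### 3.3 Confinement to the Wedge

Consider a point $\tilde w\ne1$ of the closed wedge, with $\theta=\alpha(\tilde w)$, that satisfies one of the conditions

$$
\text{(i)}\ \ \theta=\theta_+,\qquad\qquad\text{(ii)}\ \ \nu+\arg f(\tilde w)\ge\pi/2 .
$$

We will show that $\pi/2<\psi<3\pi/2$ on the segment from $1$ to $\tilde w$. In both cases $\theta\ge0$, so $\arg w$ is nondecreasing from $0$ to $\arg\tilde w$ along it. Plane geometry gives

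$$
\theta>\alpha_i\ \Rightarrow\ \theta-\pi<\vartheta_i<\alpha_i,\qquad\quad
\arg w<\arg w_i\ \Rightarrow\ \arg w<\vartheta_i<\arg w+\pi .\tag{3.12}
$$

We begin with the lower bound. If $\theta>\alpha_1$, then (3.5) and (3.12) give $\psi>\beta+\theta+\arg f(\tilde w)$. In case (i) this is at least $\beta+\frac32\theta_+=\pi/2$. In case (ii) it is at least $\pi/2+\theta-\frac12(\alpha_1+\alpha_2)>\pi/2$.

There remains case (ii) with $\theta\le\alpha_1$. Inequality (3.9) gives $\nu+\arg f(w_1)<\pi/2$, and comparison with (ii) yields $\arg\tilde w<\arg w_1$. Condition (ii) also implies $\nu+\theta_+\ge\pi/2$, which by (3.7) means $\alpha_1+\alpha_2\ge\theta_+$. Thus $\alpha_2>0$. It follows that $2\nu\le-\alpha_2$ and $\theta\ge\pi/2-\nu>\alpha_2$. Now (3.12) and (ii) give

$$
\vartheta_1+\vartheta_2<\pi+\arg\tilde w+\alpha_2\le2\nu+2\theta+\alpha_2\le2\theta ,
$$

and therefore $\psi>\nu+\arg f(\tilde w)\ge\pi/2$.

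For the upper bound, put $\gamma_i=\vartheta_i-\theta+\pi$. In all the above cases $\gamma_i>0$ by (3.12), and

$$
\psi=\pi+\nu+\theta-\tfrac12(\arg w+\gamma_1+\gamma_2).
$$

Either $\arg w\ge\kappa$, or $\arg w<\arg w_i$ for some $i$. In the latter case $\gamma_i>\pi-\theta\ge\pi/3\ge\kappa/2$. The bracket is thus at least $\kappa/2$, and (3.11) gives $\psi<3\pi/2$.

So $U$, continued along the segment, increases from $U(1)>0$, and $\tilde w\notin Z$. Including the mirror statement, we have shown that

$$
Z\cap\partial W=\emptyset,\qquad \operatorname{Re}\,(Nf)>0\ \text{ on }Z\cap W .\tag{3.13}
$$

### 3.4 The Angular Momentum on the Boundary

We return to the original labelling of $w_1,w_2$. To select a solution of $\Omega(\chi)=p/2$, we follow the flow

$$
\frac{d\chi}{dP}=\frac1{Nf(w(\chi))},\qquad\chi(0)=0,\tag{3.14}
$$

up to $P=p/2$. Let $\mathcal O\subset\mathcal P$ be the open set where this is possible with $w(\chi)\notin(-\infty,1]$ throughout. On $\mathcal O$, equations (2.3) define $\mathcal J$ and $\mathcal E$ as holomorphic functions. The set $\mathcal O$ contains the diagonal, where

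$$
\chi=\frac p2,\qquad\mathcal J=\frac{\sin(p/2)}{w_1-1},\qquad \mathcal E=\mathcal J+\sin\frac p2 .\tag{3.15}
$$

It also contains every admissible point. Indeed, $\Omega=P$ along the flow, so $w(\chi)$ stays in $Z$ and, by (3.13), in $W$. On $Z\cap W$ the function $|f|$ is bounded below, so the flow exists for all $P$.

By (3.13), $\operatorname{Re}\chi$ increases along the flow. On the line $\chi=\pi/2+iy$, the values of $y$ with $w(\chi)\in W$ form an interval. There, $\partial_y\operatorname{Im}\Omega=\operatorname{Re}(Nf)$ is positive at every zero of $\operatorname{Im}\Omega$, so the only zero is $y=0$. In view of (2.4), the endpoint of the flow obeys

$$
0<\operatorname{Re}\chi<\pi/2\qquad\text{or}\qquad\chi=\pi/2 .\tag{3.16}
$$

Now take an admissible point with $\beta=\pi/2$, and suppose that $\mathcal J$ is real and positive. The wedge is $-2\pi/3<\alpha<0$. On it, both $\arg w$ and $\arg f$ lie in $(-2\pi/3,0)$. In particular $0<\nu<\pi/2$.

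If $\operatorname{Im}\chi\ge0$, the factors $N$, $\sin\chi$ and $w^{-1/2}$ of $\mathcal J$ have arguments in $(0,\pi/2)$, $[0,\pi/2)$ and $(0,\pi/3)$. Their product cannot be positive.

If $\operatorname{Im}\chi<0$, consider the path $\chi_s=\arcsin(s\sin\chi)$, $0\le s\le1$. Its image in the $w$ plane is the segment from $w_1$ to $w(\chi)$, which lies in $W$. Along it,

$$
\frac{d\Omega(\chi_s)}{ds}=Nf(w(\chi_s))\,\frac{\tan\chi_s}{s}=\mathcal J\,\frac{\sqrt{w(\chi)}\,f(w(\chi_s))}{\cos\chi_s}.
$$

Here $\tan\chi_s/s$ lies in the fourth quadrant and $\cos\chi_s$ in the first. The last expression has an argument in $(-3\pi/2,0)$. At a zero of $\operatorname{Im}\Omega(\chi_s)$, the middle expression has an argument in $(-\pi,\pi/2)$, by (3.13).

These two conditions together place the derivative in the open lower half-plane. Thus $\operatorname{Im}\Omega(\chi_s)$ has negative derivative at each of its zeros, and so it has at most one zero. But it vanishes at both $s=0$ and $s=1$, a contradiction.

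Complex conjugation handles $\beta=-\pi/2$. Recalling (3.10), we arrive at the central property of the domain:

$$
\text{an admissible point with real }\mathcal J>0\text{ belongs to }\mathcal D.\tag{3.17}
$$

## 4 The Dispersion Relation

### 4.1 Absence of Degenerations

Fix $\mathcal J_*>0$ and $0<p\le\pi$. Let $\Sigma$ be the set of points of $\mathcal D$ with $|t|\le1$ and $\mathcal J=\mathcal J_*$. We show that it is compact.

By (3.15), $\Sigma$ contains one diagonal point, so it suffices to consider a sequence of off-diagonal points. These are admissible. Put $M=\max_i|w_i-1|$. Below, $C$ denotes constants independent of the term of the sequence, and $\asymp$ means equality up to such factors.

In $W$ we have $|w|\asymp1+|w-1|$. Both $I-1$ and $f(I)$ lie in a sector of opening $2\pi/3$, so no cancellation occurs in (2.4), and

$$
|N|\asymp\frac{\sqrt{1+M}}{M}.\tag{4.1}
$$

Within $W$, the function $|Nf|$ is therefore bounded below for $|w-1|\ge M$ and bounded above for $|w-1|\le CM$.

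Pass to a subsequence on which $|w_2-w_1|/M$ converges.

- If the limit is zero, then $Nf(w(\chi))\to1$ locally uniformly in $\chi$, and the endpoint of (3.14) tends to $p/2$.
- If the limit is positive, then $|w(\chi)-1|\ge M$ whenever $|\operatorname{Im}\chi|\ge C$, so the flow has bounded speed in that region.

In both cases the endpoint $\chi$ is bounded. Hence $|Nf|\le C$ on the segment from $w_1$ to $w(\chi)$, and $\Omega(\chi)=p/2$ prevents $\chi$ from approaching zero. By (3.16), $|\sin\chi|\asymp1$.

Equation (2.3) now gives $\mathcal J_*\le C|N|$, so $M$ is bounded above by (4.1). Then $|w(\chi)|\asymp1$ and $|N|\asymp\mathcal J_*$, so $M$ is bounded below as well. A further subsequence converges to a pair $(w_1^*,w_2^*)\ne(1,1)$.

Suppose that $w_1^*=1$, the case $w_2^*=1$ being identical. Integrating (3.3) from $w_1$ to $1$ shows that $U(1)\to0$, and (3.10) gives $\operatorname{Re}z\to0$. The integrand of $\operatorname{Re}z$ is positive, so its limit vanishes by Fatou's lemma. That is, $N^*/\sqrt{w_2^*-s}$ is purely imaginary for all $0<s<1$, where $N^*\neq0$ is the limit of $N$. This forces $w_2^*$ to be real, hence larger than $1$. But then $N^*>0$ by (2.4), a contradiction.

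Both $w_i^*$ therefore lie in the limiting closed wedge and differ from its vertex, so the limit belongs to $\mathcal P$. If it is diagonal, it is the diagonal point of $\Sigma$, by (3.15). Otherwise it is admissible and has $\mathcal J=\mathcal J_*$, and (3.17) places it in $\Sigma$. Thus $\Sigma$ is compact.

### 4.2 Convergence of the Series

We use the conservation of the number of solutions of holomorphic equations [16], in the following form. Let $F$ be a holomorphic map to $\mathbb C^2$, defined near the closure of a bounded open set $V\subset\mathbb C^2$. If $c$ varies in a connected set that avoids $F(\partial V)$, then $F=c$ has a finite and constant number of solutions in $V$, counted with multiplicity. Multiplicities are positive, and equal one exactly where the Jacobian is nonzero.

Choose a neighbourhood $V$ of $\Sigma$ with compact closure in $\mathcal D\cap\mathcal O$, and take $F=(\mathcal J,t)$. On the compact set $\partial V\cap\{\mathcal J=\mathcal J_*\}$ we have $|t|\ge r$ for some $r>1$. The number of solutions of $F=(\mathcal J_*,\tau)$ in $V$ is therefore the same for all $|\tau|<r$.

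At $\tau=0$, equation (3.15) gives the single solution $w_1=w_2=1+\sin(p/2)/\mathcal J_*$. It is simple, because $t$ vanishes to first order on the diagonal and $\mathcal J$ has nonzero derivative along it. Hence there is exactly one solution for every $|\tau|<r$. It is simple, so it depends holomorphically on $\tau$.

Every physical string with charges $(\mathcal J_*,p)$ lies in $\Sigma$, so it is the solution at $\tau=1$ or $\tau=-1$.

Conversely, uniqueness makes these two solutions invariant under complex conjugation. They thus have real $w_i>1$ and $0<\chi\le\pi/2$, and $x$ has the sign of $\tau$. Given $x$, the equation $t=\pm1$ fixes $B$, and (2.4) then fixes $N$. These values agree with those of the elliptic string with the same $x$, so both solutions are physical.

We have obtained the main result of this work.

> **For every $\mathcal J>0$ and $0<p\le\pi$, there is exactly one rigidly rotating elliptic string with a rotating counterpart, and exactly one with an oscillating counterpart. Their energies are the values at $t=1$ and $t=-1$ of a single function**
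> $$\mathcal E(t)=\mathcal J+\sin\frac p2+\sum_{n=1}^\infty\varepsilon_n(\mathcal J,p)\,e^{-n\mathcal L}\,t^n,\tag{4.2}$$
> **whose radius of convergence is strictly larger than one.**

Uniqueness refers to the moduli $E/\mu^2$ and $\chi$. The Jacobian is nonzero on the closed unit disc, so the solution also extends holomorphically to nearby complex $\mathcal J$ and $p$. The convergence is thus geometric and locally uniform in the charges, and the series may be differentiated term by term.

### 4.3 The Coefficients

It remains to compute the Taylor coefficients in (4.2). As in [9], we use Lagrange inversion, here in two variables.

At fixed $\mathcal J$, take $x$ and $\chi$ as coordinates near $t=0$, and let $\Delta(\chi)=\sqrt{1-x\cos^2\chi}$. Equations (2.3)–(2.5) give

$$
D=\frac{\mathcal J\Delta(\chi)}{\sin\chi},\quad B=\frac{\pi/2+D\,\mathbb K(x)}{\mathbb E(x)},\quad \mathcal E=B\sqrt{1-x}\,\sin\chi,\quad G:=\frac xt=\frac{x\,e^{-\pi B/\mathbb K(x)}}{q(x)} .
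$$

The condition on the angular opening becomes $\chi=p/2+\phi(x,\chi)$, where

$$
\phi=\chi-B\int_0^\chi\Delta(\chi')\,d\chi'+D\int_0^\chi\frac{d\chi'}{\Delta(\chi')}=O(x).
$$

The coefficient of $t^n$ in $\mathcal E$ equals $\frac1n[x^{n-1}]\,G^n\,d\mathcal E/dx$. Here $[x^k]$ extracts a Taylor coefficient, and everything is evaluated on the solution $\chi(x)$, for which $d\chi/dx=\partial_x\phi/(1-\partial_\chi\phi)$.

For any holomorphic $g$, the residue theorem gives

$$
\frac{g}{1-\partial_\chi\phi}\bigg|_{\chi(x)}=\frac1{2\pi i}\oint\frac{g\,d\chi}{\chi-p/2-\phi}=\sum_{k\ge0}\frac1{k!}\,\partial_\chi^k\big(g\,\phi^k\big)\Big|_{\chi=p/2}.
$$

Since $\phi=O(x)$, only the terms with $k<n$ contribute. Therefore

$$
\boxed{\ \varepsilon_n=\frac{e^{n\mathcal L}}{n}\sum_{k=0}^{n-1}\frac1{k!}\,\partial_\chi^k\,[x^{n-1}]\Big\{\phi^k\,G^n\big[(1-\partial_\chi\phi)\,\partial_x\mathcal E+\partial_x\phi\,\partial_\chi\mathcal E\big]\Big\}\bigg|_{\chi=p/2}\ }\tag{4.3}
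$$

At $x=0$ we have $G=16\,e^{-2-2\mathcal J/\sin\chi}$. Once this factor is removed from $G$, all Taylor coefficients in (4.3) are polynomials in $\mathcal J$. So is $\varepsilon_n$, and (4.2) at $t=\pm1$ is precisely the finite size expansion (1.1).

As a check, the expansions

$$
\phi=\frac x4(\sin\chi+2\mathcal J)\cos\chi+O(x^2),\qquad
\mathcal E=\mathcal J+\sin\chi-\frac x4(\sin\chi+2\mathcal J\cos^2\chi)+O(x^2)
$$

give $\varepsilon_1=-4\sin^3(p/2)$. The next order gives

$$
\varepsilon_2=-4\sin\frac p2\left[8\mathcal J^2\cos^2\frac p2+4\mathcal J\sin\frac p2\,(3\cos p+2)+\sin^2\frac p2\,(6\cos p+7)\right].
$$

Both agree with the result of [4], as quoted in [10].

## 5 The GKP Limit and the Remaining Elliptic Strings

### 5.1 The GKP Strings

For $p=\pi$ we have $\chi=\pi/2$ and $D=\mathcal J$, and (4.3) reduces to

$$
\varepsilon_n=\frac{e^{n\mathcal L}}n\,[x^{n-1}]\left\{\left(\frac{x\,e^{-\pi B/\mathbb K}}{q}\right)^{n}\frac{d}{dx}\left(B\sqrt{1-x}\right)\right\},\qquad B=\frac{\pi/2+\mathcal J\,\mathbb K(x)}{\mathbb E(x)} .
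$$

The series gives half the energy of the folded string at $t=1$, and of the rotating great circle at $t=-1$, for any total angular momentum $2\mathcal J>0$.

This case also shows that the bound on the radius of convergence cannot be improved uniformly. For $0<x<1$, the Legendre relation gives

$$
\ln t=\pi\,\frac{\mathcal J-\mathbb K(1-x)+\mathbb E(1-x)}{\mathbb E(x)},\qquad
\frac{d\ln t}{dx}=\pi\,\frac{\pi/2+\mathcal J\left(\mathbb K(x)-\mathbb E(x)\right)}{2x\,\mathbb E(x)^2}>0 .
$$

Thus $t$ increases from $0$ to $e^{\pi\mathcal J}$. As $x\to1$, we have $e^{\pi\mathcal J}-t\asymp(1-x)|\ln(1-x)|$, whereas $\mathcal E\asymp\sqrt{1-x}\,|\ln(1-x)|$. The energy is therefore singular at $t=e^{\pi\mathcal J}$. The radius of convergence lies in $(1,e^{\pi\mathcal J}]$ and tends to one as $\mathcal J\to0$.

### 5.2 Translationally Invariant Counterparts

For $\chi<\pi/2$, the substitutions of section 2.1 turn the charges with index 0 into

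$$
\mathcal E_0=A\tan\chi,\qquad\mathcal J_0=\frac{(A^2-N^2)\sin\chi}{\rho},\qquad\delta\varphi_0=2\rho\tan\chi-p .\tag{5.1}
$$

These can be expressed through derivatives of $\mathcal E(\mathcal J,p)$. In the rotating class, with $m=1-x$,

$$
A=\sqrt m\,\mathbb K(m),\qquad B=\mathbb K(m),\qquad N^2=\mathbb K(m)\left(\mathbb K(m)-\mathbb E(m)\right).
$$

In the oscillating class, $m=1/(1-x)$ and the roles of $A$ and $B$ are interchanged. Let a dot denote $2m(1-m)\mathbb K(m)^2\,\partial_m$ at fixed $\chi$. In both classes,

$$
\dot A=A(B^2-N^2),\qquad\dot B=B(A^2-N^2),\qquad 2N\dot N=A^2B^2-N^4 .
$$

Using $\partial_\chi^2\rho+\rho=A^2B^2/\rho^3$, we find

$$
\dot{\mathcal E}=A(B^2-N^2)\sin\chi,\qquad\dot{\mathcal J}=\frac{A^2B^2(\rho^2-N^2)\sin\chi}{\rho^3},\qquad\dot p=2N^2\partial_\chi\rho .
$$

These variations, and the $\chi$ derivatives of (2.3), both satisfy

$$
d\mathcal E=\frac\rho A\,d\mathcal J+\frac{A\cos\chi}{2\rho}\,dp .
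$$

The first coefficient is the angular velocity, as expected. Comparison with (5.1) yields

$$
\mathcal E_0=\frac{\mathcal E}{2\,\partial_{\mathcal J}\mathcal E\,\partial_p\mathcal E},\qquad
\mathcal J_0=\frac{\mathcal E}{\partial_{\mathcal J}\mathcal E}-\mathcal J,\qquad
\delta\varphi_0=\frac{\mathcal E}{\partial_p\mathcal E}-p .\tag{5.2}
$$

Inserting (4.2) at $t=\pm1$ parametrizes both remaining classes by $\mathcal J>0$ and $0<p<\pi$. Dropping the exponential terms gives the single spike relation $\mathcal E_0-\delta\varphi_0/2=\arcsin\mathcal J_0$ of [6].

For these strings, the energy is in general not a function of the other charges. In the rotating class, put $y=B\sin\chi/\rho\in(0,1)$. Then

$$
\mathcal J_0=y\left[\mathbb E(m)-(1-m)\mathbb K(m)\right],\qquad\mathcal E_0=\frac{m\,\mathbb K(m)\,y}{\sqrt{1-y^2}},\qquad\frac{2\mathcal E_0}{\delta\varphi_0+p}=\sqrt{1-(1-m)y^2}.
$$

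The square bracket increases from $0$ to $1$. A fixed value $\mathcal J_0\in(0,1)$ therefore defines a curve $m_0<m<1$, with $y\to1$ as $m\to m_0$. The opening $\delta\varphi_0$ diverges at both ends, while $2\mathcal E_0/\delta\varphi_0$ tends to $\sqrt{m_0}$ at one end and to $1$ at the other. Every sufficiently large opening is thus shared by two strings with equal angular momentum and different energies.

## 6 Discussion

The exponential expansion around the giant magnon is an exact representation of the classical dispersion relation. Equations (4.2) and (4.3) give the energy of every rigidly rotating elliptic string directly in terms of its angular momentum and angular opening. For these strings, a single formula replaces the countable family of curves of [12], and it covers the GKP strings as well. It also supplies all the coefficients beyond the three series summed in [10].

The parameter $t$ explains why the two rigidly rotating classes differ only by signs at every order. They are the points $t=\pm1$ of one holomorphic family with fixed real charges. The family always extends beyond the unit circle, although for short strings the margin can be arbitrarily small, and the convergence is then slow.

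For translationally invariant counterparts, our result (5.2) is parametric. We have not determined the domain of convergence of the large winding expansion of the single spike [10]. Section 5.2 shows that no single-valued expansion of the energy can describe that whole class.

The method suggests the same question for dyonic magnons on ℝ×S³. There, the main task would be to find a domain of complex moduli with the property (3.17).
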